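\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ml}{\mathcal}
\newcommand{\wt}{{\rm wt}}

\begin{document}
\title{The optimal dimension of long binary linear locally repairable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Ge proved a Johnson-type bound on the dimension of binary linear locally repairable codes (LRCs) with disjoint repair groups. They attained it at distance $6$ for special localities, and asked for matching constructions at larger distances.

We determine the largest dimension at distance $6$ exactly, for every locality $r\ge2$ and every sufficiently large length $n$, with no assumption on the repair groups. For every distance $d\ge8$ divisible by $4$ we lower the bound by a positive multiple of $\log n$, so long codes matching it do not exist. The new coefficient of $\log n$ is best possible for $d=8$ and $r\in\{2,3\}$.

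\medskip
\noindent{\it Keywords and phrases\/}: Locally repairable codes, polynomial method, difference packing, absorption, tri-colored sum-free set.
\end{abstract}

\section{Introduction}

A distributed storage system should be able to rebuild a lost node by reading only a few others. Gopalan et al.~\cite{GHSY} formalized this requirement: a code has locality $r$ if each symbol is determined by at most $r$ other symbols. Binary linear codes are the easiest to implement. We write $k_r(n,d)$ for the largest dimension of a binary linear code with length $n$, locality $r$ and minimum distance at least $d$, and we study it for fixed $r\ge2$ and $d$.

Wang, Zhang and Lin~\cite{WZL} proved a sphere-packing bound for these codes. Ma and Ge~\cite{MG} strengthened it, for disjoint repair groups and $4\mid d$, by a Johnson-type argument. Jin and Fu~\cite{JF} recently refined that argument for $r=2$, gaining a bounded amount. All these bounds have the form
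\begin{equation}\label{old}
k\le\frac{rn}{r+1}-\Big\lfloor\frac{d-1}{4}\Big\rfloor\log_2n+O(1),
\end{equation}
and for $d=6$ the bound for disjoint repair groups reads
\begin{equation}\label{old6}
k\le\frac{rn}{r+1}-\Big\lceil\log_2\Big(1+\frac{rn}{2}\Big)\Big\rceil .
\end{equation}

Codes attaining (\ref{old6}) at special lengths were found for $r=2$ in \cite{GC} and for $r=2^b$ in \cite{WZL}; see also \cite{FCXF}. Ma and Ge covered intervals of lengths for $r=2^b$ and $r=2^b+2^{\lfloor(b+1)/2\rfloor}-1$, and Zhang et al.~\cite{ZTYL} widened the intervals for $r=2^b$. For $r\in\{2,3\}$, Ma and Ge attained (\ref{old6}) with any number $l\ge3$ of repair groups not of the form $(2^{2b+1}-2)/3$. They also gave short optimal codes with $d=8$, and posed the problem of matching their bound for general $d$.

This paper has three main results. None of them assumes that the repair groups are disjoint.

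First, we find $k_r(n,6)$ for every $r\ge2$ and all $n\ge n_0(r)$ (Theorem~\ref{thm6}). If $n=(r+1)l-e$ with $0\le e\le r$, then
\[
k_r(n,6)=n-l-\Big\lceil\log_2\Big(1+\binom{r+1}{2}l-r\Big\lfloor\frac{3e}{2}\Big\rfloor\Big)\Big\rceil-\varepsilon ,
\]
where $\varepsilon=1$ for an explicit sparse set of lengths and $\varepsilon=0$ otherwise. For $r=3$ we also attain (\ref{old6}) explicitly at every length left open in \cite{MG} (Theorem~\ref{thmr3}).

Second, we improve the coefficient in (\ref{old}) for every $d\ge8$ divisible by $4$ (Theorem~\ref{thmup}):
\[
k_r(n,4t+4)\le\frac{rn}{r+1}-c_t\log_2n+O(1),\qquad c_t>t\quad(t\ge1).
\]
For example, $c_1=1.0889\ldots$ and $c_2=2.017\ldots$. At these distances the problem of Ma and Ge therefore has a negative answer for all large $n$.

Third, we show that $c_1$ is the true coefficient for $d=8$ and $r\in\{2,3\}$, and that $\frac54c_1=1.361\ldots$ is achievable for every $r$ (Theorem~\ref{thm8}). For comparison, the general construction in \cite{MG} has coefficient $3$ at this distance, and concatenation with codes from products of elliptic quadrics gives $3/2$.

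Section~\ref{secpre} collects notation and known tools. Section~\ref{secup} contains the upper bounds and Section~\ref{seccon} the constructions. Section~\ref{secend} describes what remains open.

\section{Preliminaries}\label{secpre}

We use the following notation.
\begin{itemize}
\item $r\ge2$ is fixed, $m=r+1$, $K=\binom m2$, and $[n]=\{1,\dots,n\}$.
\item Logarithms are to base $2$. Implied constants depend only on $r$ and $d$, unless indicated.
\item $h$ is the binary entropy function and $\Phi(s,u)=\sum_{0\le i\le u}\binom si$. Recall that $\Phi(s,u)\le2^{h(\delta)s}$ if $u\le\delta s$ and $\delta\le1/2$.
\item A \emph{space} is a finite vector space over $\F_2$. The zero code has infinite minimum distance.
\end{itemize}

\begin{definition}
A binary linear code has \emph{locality} $r$ if every coordinate lies in the support of a dual codeword of weight at most $m$. An inclusion-minimal family of such dual codewords whose supports contain all coordinates is a \emph{cover}. The code has \emph{disjoint repair groups} if some cover has disjoint supports, all of size $m$.
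\end{definition}

Given vectors $b_{i,a}\in\F_2^s$ for $i\in[l]$ and $a\in[m]$, put $Hv=\sum_{i,a}v_{i,a}b_{i,a}$. The code \emph{defined by} these vectors consists of the words $v\in\F_2^{[l]\times[m]}$ that have even weight on each group $\{i\}\times[m]$ and satisfy $Hv=0$. Its dimension $k$ is at least $rl-s$, and every code with $l$ disjoint repair groups arises in this way with $s=rl-k$.

We call the sums $b_{i,a}+b_{i,a'}$, $a<a'$, the \emph{differences}. Considering words of weight $2$ and $4$ gives the following criterion, which also holds for groups of unequal sizes.

\begin{lemma}[\cite{MG}]\label{lemdiff}
The minimum distance is at least $6$ if and only if all differences are nonzero and distinct.
\end{lemma}

The next lemma reduces general codes to this form. Similar uses of covers appear in \cite{WZL,GXY}.

\begin{lemma}\label{lemcover}
Let $\ml C$ be an $[n,k,\ge d]$ code with a cover $\mathbf h_1,\dots,\mathbf h_{l'}$. Put $s=n-k-l'$ and $\sigma=rn/m-k$. Then $0\le s\le\sigma$, and there are vectors in $\F_2^s$ defining a code with distance at least $d$ and at least $n/m-2m\sigma$ groups.
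\end{lemma}

\begin{proof}
By minimality each $\mathbf h_i$ has a \emph{private} coordinate, lying in no other support. So the cover is linearly independent and $s\ge0$. If coordinate $x$ lies in $\mu_x$ supports, then
\begin{equation}\label{excess}
\sum_i(m-\wt(\mathbf h_i))+\sum_x(\mu_x-1)=ml'-n=m(\sigma-s).
\end{equation}
Hence $s\le\sigma$. Since $\mu\le2(\mu-1)$ for $\mu\ge2$, at most $2m\sigma$ supports have size less than $m$ or meet another support. Extend the cover by $s$ rows to a basis of $\ml C^\perp$, and shorten $\ml C$ to the union of the remaining supports.
\end{proof}

We quote three known results. The first is a standard consequence of Weil's bound \cite[Theorem 5.41]{LN}; see \cite{BP}.

\begin{lemma}\label{lemweil}
Fix $\lambda,\nu\ge1$, and let $q\equiv1\pmod\lambda$ be a sufficiently large prime power. Let $C_0,\dots,C_{\lambda-1}$ be the cosets of the subgroup $C_0$ of index $\lambda$ in $\F_q^*$. For any distinct $x_1,\dots,x_\nu\in\F_q$ and any $i_1,\dots,i_\nu$, some $y\in\F_q$ satisfies $y+x_j\in C_{i_j}$ for all $j$.
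\end{lemma}

\begin{lemma}[\cite{FK,Kl,KSS}]\label{lemtri}
There are $M\ge2^{h(1/3)w-O(\sqrt w)}$ triples $(x_i,y_i,z_i)$ of vectors in $\F_2^w$ such that $x_i+y_{i'}+z_{i''}=0$ if and only if $i=i'=i''$.
\end{lemma}

\begin{lemma}[\cite{Be}]\label{lembeh}
The set $[M]$ has a subset of size at least $M2^{-O(\sqrt{\log M})}$ with no nonconstant three-term arithmetic progression.
\end{lemma}

\section{Upper bounds for binary LRCs}\label{secup}

\subsection{Distances divisible by four}

We use the rank method of Croot, Lev and Pach~\cite{CLP} and Ellenberg and Gijswijt~\cite{EG}. For $t=1$ the argument below is the known bound for tri-colored sum-free sets \cite{BCC,Kl}, applied to three columns of each group. Yekhanin~\cite{Ye} records a related consequence for nonbinary linear codes of distance $4$. For $t>1$ we enlarge the matrix by using the syndromes of low-weight words on other groups.

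\begin{theorem}\label{thmrank}
Let $t\ge1$. Suppose that vectors in $\F_2^s$ define a code with $l$ groups and distance at least $4t+4$. Then for all integers $0\le p\le l$ and $0\le u<s$,
\begin{equation}\label{rank}
\big(p-\Phi(s,u)\big)\binom{l-p}{t-1}K^{t-1}\le2\,\Phi\Big(s,\frac{s-u-1}{2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
For $i\in[p]$ put $x_i=b_{i,1}+b_{i,2}$, $y_i=b_{i,2}+b_{i,3}$ and $z_i=b_{i,3}+b_{i,1}$. The $z_i$ are distinct by Lemma~\ref{lemdiff}. The polynomial functions of degree at most $s-u-1$ have codimension $\Phi(s,u)$ among all functions $\F_2^s\to\F_2$. Those vanishing outside $\{z_1,\dots,z_p\}$ therefore form a space of dimension at least $p-\Phi(s,u)$. Prescribing the value $1$ on an information set, we find a member $P$ with at least $p-\Phi(s,u)$ nonzero values.

Let $\Omega$ be the set of words that have weight $2$ on each of $t-1$ groups among the last $l-p$, and vanish elsewhere. Thus $|\Omega|=\binom{l-p}{t-1}K^{t-1}$. Consider the matrix indexed by $[p]\times\Omega$ whose entry in row $(i,v)$ and column $(i',v')$ is
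\[
P\big((x_i+Hv)+(y_{i'}+Hv')\big).
\]
If this entry is nonzero, then $x_i+y_{i'}+z_{i''}+H(v+v')=0$ for some $i''\in[p]$. Adding to $v+v'$ the unit vectors at
\[
(i,1),\ (i,2),\ (i',2),\ (i',3),\ (i'',3),\ (i'',1)
\]
then gives a codeword of weight at most $4(t-1)+6<4t+4$. This word must be zero, so $v=v'$ and $i=i'=i''$. The matrix is thus diagonal, with entries $P(z_i)$, and its rank is at least the left side of (\ref{rank}).

On the other hand, each multilinear monomial of $P(X+Y)$ has degree at most $(s-u-1)/2$ in $X$ or in $Y$. Collecting terms according to that factor writes $P(X+Y)$ as a sum of at most $2\Phi(s,(s-u-1)/2)$ products $f(X)g(Y)$. This bounds the rank from above.
\end{proof}

On $[0,1/2]$ the function $h((1-\delta)/2)$ decreases from $1$, while $th(\delta)$ increases from $0$ to $t$. So there is a unique $\delta_t\in(0,1/2)$ with
\[
h\Big(\frac{1-\delta_t}{2}\Big)=t\,h(\delta_t).
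\]
Put $c_t=1/h(\delta_t)$. The left side is less than $1$, so $c_t>t$. Also $\delta_1=1/3$.

\begin{theorem}\label{thmup}
For all $r\ge2$ and $t\ge1$,
\[
k_r(n,4t+4)\le\frac{rn}{r+1}-c_t\log n+O(1).
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large and that $\sigma=rn/m-k\le c_t\log n$. Lemma~\ref{lemcover} gives a code as in Theorem~\ref{thmrank} with $s\le\sigma$ and $l\ge n/(2m)$. Take $p=\lfloor l/2\rfloor$ and $u=\lfloor\delta_ts\rfloor$.

If $p\le2\Phi(s,u)$, then $l=O(2^{h(\delta_t)s})$. Otherwise the left side of (\ref{rank}) is at least a positive constant times $l^t$, and the right side is at most $2\cdot2^{h((1-\delta_t)/2)s}=2\cdot2^{th(\delta_t)s}$. Again $l=O(2^{h(\delta_t)s})$. Hence $\sigma\ge s\ge c_t\log n-O(1)$.
\end{proof}

\subsection{Distance six}

\begin{definition}\label{defN}
Write $n=ml-e$ with $0\le e\le r$, and put $N=1+Kl-r\lfloor3e/2\rfloor$. Set $\varepsilon=1$ if
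\begin{itemize}
\item[(a)] $e=0$, $r$ is even, and $N+1$ or $N+2$ is a power of $2$; or
\item[(b)] $e=1$, $r=2$, and $N$ (which then equals $n$) is a power of $2$.
\end{itemize}
Otherwise set $\varepsilon=0$. Finally, put $s^*=\lceil\log N\rceil+\varepsilon$.
\end{definition}

\begin{theorem}\label{thmup6}
For all sufficiently large $n$ we have $k_r(n,6)\le n-l-s^*$.
\end{theorem}

\begin{proof}
Suppose that $\ml C$ has larger dimension $k$. Take a cover, of size $l'\ge l$, and put $s=n-k-l'$. Then $s\le s^*-1-(l'-l)$. Note that $2^{s^*-1}\le N+2$. Lemmas~\ref{lemcover} and~\ref{lemdiff} give $2^s\ge Kl-O(\log n)$, whereas $l'>l$ would give $2^s\le(N+2)/2$. So $l'=l$ and $s<s^*$, and the sum in (\ref{excess}) equals $e$.

The code $\ml C$ has $2^s$ cosets in the space $V$ orthogonal to the cover. Let $\mathbf h_i$ have $m-a_i$ private coordinates, so that
\[
\sum_ia_i=\sum_i(m-\wt(\mathbf h_i))+\sum_{x:\,\mu_x\ge2}\mu_x .
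\]
Consider the zero word and the words supported on two private coordinates of one $\mathbf h_i$. They lie in $V$, in different cosets of $\ml C$, and their number is
\begin{equation}\label{count}
1+\sum_i\binom{m-a_i}{2}=1+Kl-r\sum_ia_i+\sum_i\binom{a_i}{2}.
\end{equation}

{\bf Case 1: no $\mu_x$ equals $2$.} Then $\sum a_i\le\lfloor3e/2\rfloor$ by (\ref{excess}), and so $2^s\ge N$.

{\bf Case 2: some $x$ lies in exactly two supports,} say those of $\mathbf h_1$ and $\mathbf h_2$. There are $(m-a_1)(m-a_2)$ words supported on $x$ and one private coordinate of each of these two checks. They lie in $V$, within distance $5$ of each other and of the words counted in (\ref{count}). So they occupy further distinct cosets. With $A=a_1+a_2$ we have
\[
\binom{a_1}2+\binom{a_2}2+(m-a_1)(m-a_2)=K+\frac{(A-m)(A-m-1)}2\ge K.
\]
Since $\sum a_i\le2e$ and $e\le r$, it follows that
\begin{equation}\label{case2}
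2^s\ge1+Kl-2re+K=N+K-r\lceil e/2\rceil\ge N.
\end{equation}

In both cases $s\ge\lceil\log N\rceil$. Hence $\varepsilon=1$ and $s=\lceil\log N\rceil$. Now observe that the differences of a group of odd size sum to zero, as do the nonzero vectors of $\F_2^s$.

In situation (a), the groups are disjoint and have odd size $m$, by (\ref{excess}). Exactly $2^s-N\in\{1,2\}$ nonzero vectors are not differences. They must sum to zero, which is impossible.

In situation (b), Case 2 cannot occur, since (\ref{case2}) would give $2^s\ge N+1$. By (\ref{excess}) the groups are disjoint, one has size $2$, and the others have size $3$. Their $N-1$ differences are all the nonzero vectors. So the difference of the short group is zero, a contradiction.
\end{proof}

\section{Optimal constructions for binary LRCs}\label{seccon}

\subsection{Partitioning a space into differences}

A \emph{block} is an $m$-subset $B$ of a space, and $\Delta B$ is the multiset of its $K$ pairwise sums. For a finite family $\ml B$ of blocks, with repetitions allowed, put $\Delta\ml B=\sum_{B\in\ml B}\Delta B$. Here multisets are added and subtracted as integer-valued functions, and $[x]$ denotes a singleton. A set or multiset of the form $\Delta\ml B$ is \emph{tileable}. To adjoin \emph{new vectors} to a space $U$ means to pass to $U\oplus W$, where the new vectors form a basis of $W$.

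\begin{theorem}\label{thmtile}
Fix a set $R$ of nonzero vectors in $\F_2^u$, with sum zero if $m$ is odd. Regard $\F_2^u$ as a subspace of $\F_2^s$. Then $T_s=\F_2^s\setminus(R\cup\{0\})$ is tileable for all sufficiently large $s$ such that $K$ divides $|T_s|$.
\end{theorem}

The proof combines two methods from design theory. We first find a tiling with signed multiplicities and convert it into an absorber. This step adapts the transformers of Barber et al.~\cite{BKLO} and the clique exchanges of Keevash~\cite{Ke}. We then extend the absorber by the cyclotomic method of Wilson~\cite{Wi}, in the form given by Buratti's strong difference families \cite{Bu,BP}.

\begin{lemma}\label{lemlattice}
Let $G$ be a space with $|G|\ge2K$. Let $T$ be a multiset of nonzero vectors of $G$ whose size is divisible by $K$, and whose sum is zero if $m$ is odd. Then $T=\Delta\ml P-\Delta\ml N$ for some families $\ml P,\ml N$ of blocks in $G$.
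\end{lemma}

\begin{proof}
Take the free abelian group on $G\setminus\{0\}$ modulo all $\Delta B$, and let $f(x)$ be the class of $[x]$. We must show that the class of $T$ is zero.

Let $z\ne0$ and $x,y\notin\{0,z\}$. Choose a set $D$ of $m-2$ points outside $\{0,z,x,y\}$. Then
\[
\Delta(D\cup\{z,x\})-\Delta(D\cup\{0,x\})-\Delta(D\cup\{z,y\})+\Delta(D\cup\{0,y\})=[x+z]-[x]-[y+z]+[y].
\]
So $\psi(z)=f(x+z)-f(x)$ does not depend on $x\notin\{0,z\}$. Put $\psi(0)=0$. Choosing $x\notin\{0,z,z+z'\}$ shows that $\psi(z+z')=\psi(z)+\psi(z')$. Consequently $2\psi=0$, and $f=c+\psi$ for a constant $c$.

Each block $B$ now gives $Kc+(m-1)\psi(\sum_{b\in B}b)=0$. If $m$ is odd, then $Kc=0$. If $m$ is even, comparing two blocks whose sums differ by $z$ gives $\psi(z)=0$ for all $z$, and again $Kc=0$. In either case the class $|T|c+\psi(\sum_{x\in T}x)$ of $T$ vanishes.
\end{proof}

\begin{lemma}\label{lemexchange}
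Let $B,B'$ be blocks in a space $U$, and let $x$ occur in both $\Delta B$ and $\Delta B'$. There are a space $U'\supseteq U$ and a set $S\subseteq U'\setminus U$ such that $\Delta B-[x]+S$ and $\Delta B'-[x]+S$ are both tileable.
\end{lemma}

\begin{proof}
After translation, both blocks contain $0$ and $x$. Put $B_0=B$ and $B_3=B'$. Let each of $B_1,B_2$ consist of $0$, $x$ and its own $m-2$ new vectors. Consecutive blocks meet exactly in $\{0,x\}$.

Fix a prime $p\ge m$ and let $\beta=(0,0,1,\dots,1)\in\Z_p^m$. For $i=1,2,3$, let $\Gamma_i$ be the complete $m$-partite graph with parts $\{a\}\times\Z_p$, $a\in[m]$. Identify $(1,0)$ with $0$ and $(2,0)$ with $x$. For $a\ge3$, identify the vertices $(a,0)$ with the other points of $B_{i-1}$, and the vertices $(a,1)$ with the other points of $B_i$. Identify every remaining vertex with a further new vector. Each of the two families of cliques
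\[
\{(a,\alpha+\alpha'a):a\in[m]\}\qquad\text{and}\qquad\{(a,\beta_a+\alpha+\alpha'a):a\in[m]\}\qquad(\alpha,\alpha'\in\Z_p)
\]
partitions the edges of $\Gamma_i$. The first contains $B_{i-1}$ and the second contains $B_i$.

Let $S_i$ be the multiset of endpoint sums of the edges of $\Gamma_i$ lying in neither $B_{i-1}$ nor $B_i$, and put $D_i=\Delta B_i-[x]$. Deleting $B_{i-1}$ or $B_i$ from its family shows that $D_i+S_i$ and $D_{i-1}+S_i$ are tileable. Put $S=S_1+D_1+S_2+D_2+S_3$. Then
\begin{align*}
D_0+S&=(D_0+S_1)+(D_1+S_2)+(D_2+S_3),\\
D_3+S&=(D_1+S_1)+(D_2+S_2)+(D_3+S_3)
\end{align*}
are tileable. The edges contributing to $S$ are distinct pairs. Each consists of a new vector together with another new vector or a vector of $U$. Such a pair is determined by its sum, which lies outside $U$. So $S$ is a set disjoint from $U$.
\end{proof}

\begin{corollary}\label{corabs}
For $G$ and $T$ as in Lemma~\ref{lemlattice}, there are a space $W$ and a set $A\subseteq(G\oplus W)\setminus G$ such that $A$ and $T+A$ are both tileable.
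\end{corollary}

\begin{proof}
Start with $\Delta\ml P=T+\Delta\ml N$. If some $x\in G$ occurs in $\Delta B'$ with $B'\in\ml N$, then it also occurs in $\Delta B$ for some $B\in\ml P$. Apply Lemma~\ref{lemexchange}, with $U$ the current ambient space, and replace $B$ and $B'$ by the two tilings. Both $\Delta\ml P$ and $\Delta\ml N$ lose one copy of $x$ and gain the same set of previously unused vectors outside $G$. After finitely many steps, $A=\Delta\ml N$ is a set disjoint from $G$.
\end{proof}

\begin{lemma}\label{lemcomplete}
Let $|G|\ge2K$, and let $A\subseteq(G\oplus W)\setminus G$ be a tileable set. There is an integer $o\ge1$ with the following property. For every sufficiently large multiple $a$ of $o$, there is a linear embedding $\iota:G\oplus W\to G\oplus\F_{2^a}$, fixing $G$ pointwise, such that the complement of $G\cup\iota(A)$ is tileable.
\end{lemma}

\begin{proof}
Write $A=\Delta\ml N$, and let $K_0$ be the odd part of $K$. For a tuple $\tau\in G^m$, let $\Delta\tau$ be the multiset of its $K$ pairwise sums, zeros included. Apply Lemma~\ref{lemlattice} in $G\oplus\F_2$ to $K_0$ copies of $G\times\{1\}$, and project to $G$. This gives integers $n_\tau$ with $\sum_\tau n_\tau\Delta\tau=K_0\cdot G$. We also have $\sum_\tau\Delta\tau=K|G|^{m-1}\cdot G$.

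Add a large integer $c$ to every $n_\tau$. We obtain a family of tuples whose pairwise sums cover each element of $G$ exactly
\[
\lambda=K_0+cK|G|^{m-1}
\]
times. Note that $\lambda$ is odd. We take $c$ so large that $\lambda\ge|W|$ and the family contains, with multiplicities, the projections to $G$ of the blocks of $\ml N$, each ordered arbitrarily.

Lift those tuples back to $\ml N$. Turn every other tuple into a block by adding a separate new vector to each entry. The result is a family $\ml F\supseteq\ml N$ of blocks in $G\oplus W'$, where $W'\supseteq W$. The multiset $\Delta\ml F$ is a set. For each $g\in G$ it has exactly $\lambda$ points $(g,w)$, all with $w\ne0$. Its points outside $A$ have pairwise distinct second components, none of which lies in $W$.

We can therefore choose $\chi:W'\setminus\{0\}\to\Z_\lambda$ so that, for each $g$, the $\lambda$ values $\chi(w)$ with $(g,w)\in\Delta\ml F$ are distinct. Indeed, make $\chi$ injective on $W\setminus\{0\}$, and then assign the missing values for each $g$ to the points outside $A$.

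Let $o$ be the order of $2$ modulo $\lambda$, and let $q=2^a$. We construct a linear map $\theta:W'\to\F_q$ with $\theta(w)\in C_{\chi(w)}$ for all $w\ne0$. Suppose that it is defined on a subspace $W_1$, where it is necessarily injective. For $w_0\notin W_1$, Lemma~\ref{lemweil} supplies $y$ with $y+\theta(w)\in C_{\chi(w_0+w)}$ for all $w\in W_1$. Put $\theta(w_0)=y$ and continue.

The images of $\ml F$ under the maps $(g,w)\mapsto(g,\gamma\theta(w))$, $\gamma\in C_0$, tile $G\times\F_q^*$. Let $\iota$ be the map with $\gamma=1$, and delete the blocks $\iota(\ml N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtile}]
Lemma~\ref{lemcomplete} with $A=\varnothing$ gives a tiling of $G_0\times\F_{2^{a_0}}^*$ for some fixed $G_0$ and $a_0\ge1$. Let $U$ be any finite field of characteristic $2$ containing distinct elements $\xi_1,\dots,\xi_m$. Replace each block $\{b_1,\dots,b_m\}$ by the blocks $\{(b_i,\xi_iy):i\in[m]\}$, $y\in U$. This standard inflation tiles $G_0\times\F_{2^{a_0}}^*\times U$. Thus $\F_2^{s+a_0}\setminus\F_2^s$ is tileable for all large $s$.

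It follows that, for large $s$, the divisibility of $|T_s|$ by $K$ depends only on $s$ modulo $a_0$, and $T_{s+a_0}$ is tileable whenever $T_s$ is. So it suffices to tile one large $T_s$ in each admissible residue class.

Fix a large $s$ in such a class and put $G=\F_2^s$. The set $T_s$ has the same sum as $R$, so Corollary~\ref{corabs} applies and provides a set $A$. Apply Lemma~\ref{lemcomplete} with $a$ divisible by $a_0$. Then $T_{s+a}$ is the disjoint union of $T_s\cup\iota(A)$ and the complement of $G\cup\iota(A)$. Both are tileable.
\end{proof}

\subsection{$k$-optimal constructions for $d=6$ and every $r$}

\begin{construction}\label{con6}
With the notation of Definition~\ref{defN}, put $s=s^*$, $j=\lfloor3e/2\rfloor$ and $\tau=2^s-N$. Let $\rho=\tau$ if $\tau\le2$. Otherwise let $\rho$ be the least integer $\ge3$ congruent to $\tau$ modulo $K$.
\begin{enumerate}
\item Take $jr+\rho$ vectors in $\F_2^s$, called generators. For even $m$ they are independent. For odd $m$ their only linear relation is that their sum is zero. Split them into $j$ \emph{short groups} of size $r$ and $\rho$ single vectors. Let $R$ consist of the differences of the short groups and the single vectors.
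\item Take $l-j$ blocks from a tiling of $\F_2^s\setminus(R\cup\{0\})$. Use these blocks and the short groups as the columns of $H$, and impose one local parity check on each of the $l$ groups.
\item Choose $\lfloor e/2\rfloor$ disjoint triples of short groups. For each triple add one coordinate that enters all three local checks. Choose its column of $H$ to differ from every sum of three columns, one from each of these short groups.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm6}
For every $r\ge2$ and all sufficiently large $n$,
\[
k_r(n,6)=n-l-\lceil\log N\rceil-\varepsilon .
\]
Construction~\ref{con6} attains this value, with disjoint repair groups if $r+1$ divides $n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmup6}, we only have to verify the construction.

The listed members of $R$ are nonzero and distinct when $m$ is even. Let $m$ be odd. Each generator occurs in an odd number of members, so $R$ has sum zero. A member can vanish, or two can coincide, only if one or two members together use each generator exactly once. As $r$ is even and $j\ne2$, the possibilities are
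\[
j=0,\ \tau\in\{1,2\};\qquad j=1,\ r=2,\ \tau\in\{0,1\};\qquad j=1,\ r=4,\ \tau=0.
\]
The first, and the second with $\tau=0$, imply $\varepsilon=1$, in which case $\tau\ge N$, a contradiction. The remaining ones give $2^s=3l$ or $2^s=10l-3$, which are impossible. Hence $|R|=j\binom r2+\rho$, and
\[
2^s-1-|R|=K(l-j)+(\tau-\rho).
\]
Here $\tau-\rho$ is a nonnegative multiple of $K$. For fixed $r$ there are finitely many sets $R$ up to linear isomorphism. So Theorem~\ref{thmtile} makes step 2 possible for large $n$. Step 3 is possible because $3\lfloor e/2\rfloor\le j$ and $2^s>r^3$.

The code has length $ml-j+\lfloor e/2\rfloor=n$, locality $r$ and dimension at least $n-l-s$. A nonzero codeword using no added coordinate has weight at least $6$, by Lemma~\ref{lemdiff}. A codeword using exactly one has odd weight on three short groups and even weight on the other groups. Its weight is thus even and at least $4$, and step 3 excludes weight $4$. A codeword using two or more added coordinates has weight at least $8$.
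\end{proof}

\begin{remark}
For $e=0$ we have $N=1+rn/2$. So (\ref{old6}) is attained for all large multiples $n$ of $r+1$, unless $r$ is even and $rn/2+2$ or $rn/2+3$ is a power of $2$. In that case the optimum is smaller by one. If $K$ is odd, then $N$ is a power of $2$ for infinitely many such $n$, and we obtain perfect LRCs in the sense of \cite{FCXF}.
\end{remark}

\subsection{Explicit constructions for $r=3$}

\begin{theorem}\label{thmr3}
For every $l\ge3$ there is a code of length $4l$, locality $3$ and distance at least $6$ that has disjoint repair groups and attains (\ref{old6}).
\end{theorem}

\begin{proof}
Since $\lceil\log(1+6l)\rceil\ge5$, it suffices to find $\lfloor(2^s-1)/6\rfloor$ blocks with distinct differences in $\F_2^s$ for each $s\ge5$. Write $\F_4=\{0,1,\omega,\omega^2\}$. For $s\ge3$ let $U=\F_{2^{s-1}}$ and $\xi\in U\setminus\F_2$. The blocks
\[
\{(0,0,0),\ (1,y,0),\ (\omega,\xi y,0),\ (\omega^2,(1+\xi)y,1)\},\qquad y\in U,
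\]
tile $\F_4^*\times U\times\F_2$, which is a copy of $\F_2^{s+2}\setminus\F_2^s$. So we only need the cases $s=3$ and $s=6$. For $s=3$ take zero together with a basis.

For $s=6$ we work in $\F_4\times\F_4^2$. Say that $(g;x,y)$ with $(x,y)\ne(0,0)$ has type $(g,y/x)$. There are $20$ types, with three vectors each. Take the six images under $(g;x,y)\mapsto(g;cx,cy)$, $c\in\F_4^*$, of
\[
\{(0;0,0),(0;0,1),(1;1,0),(\omega;\omega,1)\}\quad\text{and}\quad\{(0;0,0),(1;1,\omega^2),(\omega;1,\omega),(\omega^2;1,1)\}.
\]
The images of the first block tile the types $(0,\infty),(1,0),(1,1),(\omega,0),(\omega,\omega^2),(\omega^2,\omega)$. Those of the second tile $(1,\omega^2),(\omega,\omega),(\omega^2,1),(1,\infty),(\omega,\infty),(\omega^2,\infty)$. For each of
\[
(g,z)=(1,\omega),\ (\omega,1),\ (\omega^2,0),\ (\omega^2,\omega^2),
\]
add the block $\{0\}\cup\{(g;c,cz):c\in\F_4^*\}$, which tiles the types $(g,z)$ and $(0,z)$. These ten blocks use every type exactly once.
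\end{proof}

\subsection{Constructions for $d=8$}

\begin{lemma}\label{lem8}
Let $p_{i,a}\in\F_2^s$ for $i\in[l]$ and $a\in[m]$. Suppose that, for all distinct $a,b,c\in[m]$, the equation
\begin{equation}\label{tri}
(p_{i,a}+p_{i,b})+(p_{i',b}+p_{i',c})+(p_{i'',c}+p_{i'',a})=0
\end{equation}
forces $i=i'=i''$. Let $\mathbf e_1,\dots,\mathbf e_m$ be a basis of $\F_2^m$. Then the vectors $(p_{i,a},\mathbf e_a)\in\F_2^{s+m}$ define a code with distance at least $8$.
\end{lemma}

\begin{proof}
View the support of a codeword as a bipartite graph with parts $[l]$ and $[m]$. All its degrees are even. If it is nonempty and has fewer than $8$ edges, it is a cycle of length $6$ or $4$. The former gives (\ref{tri}) with distinct $i,i',i''$. The latter gives (\ref{tri}) with $i\ne i'=i''$ and any third index $c$.
\end{proof}

For $r\le3$, Lemma~\ref{lemtri} supplies such vectors directly. For larger $r$ we take a product over all $4$-colorings of a repair group. We remove the unwanted solutions with Behrend sets, in the manner of Ruzsa and Szemer\'edi~\cite{RS}, and then compress the ambient space.

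\begin{theorem}\label{thm8}
Put $\gamma_r=c_1$ for $r\in\{2,3\}$ and $\gamma_r=\frac54c_1$ for $r\ge4$, where $c_1=1/h(1/3)$. Then
\[
c_1\log n-O(1)\le\frac{rn}{r+1}-k_r(n,8)\le\gamma_r\log n+O(\sqrt{\log n}).
\]
If $r+1$ divides $n$, codes with disjoint repair groups achieve the second inequality.
\end{theorem}

\begin{proof}
The first inequality is Theorem~\ref{thmup}. For the second, take the $M$ triples of Lemma~\ref{lemtri}. Let $g_i:\F_2^2\to\F_2^w$ be the linear map sending $(1,0),(0,1),(1,1)$ to $x_i,y_i,z_i$. For each nonzero $\alpha$, the map $i\mapsto g_i(\alpha)$ is injective.

{\bf Case 1: $r\in\{2,3\}$.} Choose an injection $\kappa:[m]\to\F_2^2$ and put $p_{i,a}=g_i(\kappa(a))$. Lemma~\ref{lem8} applies with $s=w$ and $\log l\ge h(1/3)w-O(\sqrt w)$.

{\bf Case 2: $r\ge4$.} Let $\kappa_1,\dots,\kappa_L$ be all the maps $[m]\to\F_2^2$, so $L=4^m$. For $a\ne b$, the set $J_{ab}=\{x\in[L]:\kappa_x(a)\ne\kappa_x(b)\}$ has size $D=3L/4$. Identify $\Q^D$ with the polynomials of degree less than $D$. Let $X$ be the set of those with all $D$ coefficients in $[M']$, where $M'=\lfloor M/(DL^D)\rfloor$. Each $f\in X$ maps $[L]$ into $[M]$, so we may define
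\[
p_{f,a}=\big(g_{f(x)}(\kappa_x(a))\big)_{x\in[L]}\in(\F_2^w)^L .
\]

Fix distinct $a,b,c$, and suppose that (\ref{tri}) holds with indices $f,f',f''$. Then $f(x)=f'(x)$ for all $x\in J_{ab}\cap J_{bc}$. This follows from Lemma~\ref{lemtri} if $\kappa_x(a)\ne\kappa_x(c)$, and from the injectivity above otherwise. Let $\Lambda_a,\Lambda_b,\Lambda_c\subseteq\Q^D$ consist of the polynomials vanishing on $J_{ca}\cap J_{ab}$, $J_{ab}\cap J_{bc}$ and $J_{bc}\cap J_{ca}$, respectively. By symmetry,
\[
f-f'\in\Lambda_b,\qquad f''-f'\in\Lambda_c,\qquad f-f''\in\Lambda_a .
\]
Any two of these subspaces meet only in zero. For example, $J_{bc}\subseteq J_{ab}\cup J_{ca}$, so a member of $\Lambda_b\cap\Lambda_c$ vanishes at all $D$ points of $J_{bc}$.

Choose an endomorphism $\pi$ of $\Q^D$ with kernel $\Lambda_a$, and an endomorphism $\varphi$ equal to $\pi$ on $\Lambda_b$ and to $-\pi$ on $\Lambda_c$. Scale both so that $\varphi$ has an integer matrix. These choices do not depend on $w$. From $\pi(f-f')=\pi(f''-f')$ we obtain
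\[
\varphi(f)+\varphi(f'')=2\varphi(f').
\]
If this progression is constant, then $f-f'\in\Lambda_a\cap\Lambda_b$ and $f''-f'\in\Lambda_a\cap\Lambda_c$, so $f=f'=f''$.

Let $Y\subseteq[M']$ be given by Lemma~\ref{lembeh}. No translate of $Y^D$ contains a nonconstant three-term progression. The set $\varphi(X)$ lies in an integer cube of side $O(M')$. By averaging, for any $X'\subseteq X$ some translate of $Y^D$ contains $\varphi(f)$ for a fraction $2^{-O(\sqrt w)}$ of the $f\in X'$. Make this restriction successively for every triple $(a,b,c)$. We are left with $l$ polynomials on which (\ref{tri}) has only the trivial solutions, where
\[
\log l\ge\tfrac34L\,h(1/3)\,w-O(\sqrt w).
\]

The left side of (\ref{tri}) vanishes in each component $x$ for which $\kappa_x$ is constant on $\{a,b,c\}$. It therefore lies in one of $\binom m3$ fixed subspaces of dimension $\frac{15}{16}Lw$. Put $s=\frac{15}{16}Lw+m$. A uniformly random linear map to $\F_2^s$ fails to be injective on one of these subspaces with probability at most $\binom m32^{-m}<1$. Apply a map that is injective on all of them to the vectors $p_{f,a}$. The images satisfy the hypothesis of Lemma~\ref{lem8}.

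In both cases, take the least $w$ that gives at least $\lceil n/m\rceil$ groups. Then $s\le\gamma_r\log n+O(\sqrt{\log n})$. Keep $\lceil n/m\rceil$ groups and apply Lemma~\ref{lem8}. Finally, shorten in at most $r$ coordinates to reach length $n$. This preserves locality and distance at least $8$, and lowers the dimension by at most $r$.
\end{proof}

\section{Discussions and concluding remarks}\label{secend}

For long codes, the optimal dimension is now known exactly at distance $6$, and to within $O(\sqrt{\log n})$ at distance $8$ with $r\in\{2,3\}$. At every distance $d\ge8$ divisible by $4$, the Johnson-type bound is attained for only finitely many lengths for each $r\ge2$.

These results concern large $n$. We have not estimated the threshold in Theorem~\ref{thm6}, and the proof gives a very large one. Likewise, (\ref{rank}) does not replace the bounds of \cite{MG,JF} for short codes.

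Several coefficients remain undetermined. For $d=8$ and $r\ge4$ we only confine the coefficient of $\log n$ to the interval from $c_1$ to $\frac54c_1$. We do not know whether $c_t$ is sharp for $t\ge2$. For $d\equiv2\pmod4$ with $d\ge10$, our argument does not improve (\ref{old}).

\end{document}
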